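\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\def\PP{{\mathbb P^1_k}}
\def\cO{{\mathcal O}}
\def\cB{{\mathcal B}}
\def\cV{{\mathcal V}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cC{{\mathscr C}}
\def\s{{\sigma}}
\def\e{{\epsilon}}
\def\nn{{\mathbf n}}

\begin{document}

\title[The minimal rank of the Cartier operator]
{The minimal rank of the Cartier operator on cyclic covers of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an upper bound for the $a$-number of a Kummer cover of the projective line with arbitrary ramification. It yields the optimal asymptotic ratio of $a$-number to genus for every degree and every characteristic. When a sufficiently large majority of the branch points are totally ramified with the same local monodromy, we determine the largest $a$-number exactly.
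\end{abstract}

\maketitle

%=========================================================================
\section{Introduction}\label{sec:intro}
%=========================================================================
We work over an algebraically closed field $k$ of characteristic $p>0$. The {\em $a$-number} of a smooth projective connected curve $C$ of genus $g_C$ is
$$
a_C:=\dim_k\Hom(\alpha_p,J(C)[p]),
$$
and $g_C-a_C$ is the rank of the Cartier operator $\cC$ on $H^0(C,\Omega^1_C)$. Principally polarized abelian varieties of dimension $g$ realize every $a$-number from $0$ to $g$, but Jacobians need not. Ekedahl \cite{Ekedahl} showed that a {\em superspecial} curve, one with $\cC=0$, has genus at most $p(p-1)/2$, and Re \cite{Re} bounded the genus in terms of $p$ and the rank of $\cC$. For covers one looks for bounds that reflect the ramification. Elkin \cite{Elkin} found such bounds for Kummer covers of $\PP$, and Booher and Cais \cite{BC} for Artin--Schreier covers. This paper is about the Kummer case.

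Fix $n\geq2$ prime to $p$. A {\em ramification type} is a tuple $\nn=(n;n_1,\ldots,n_r)$ with $0<n_j<n$, $\sum_j n_j\equiv0\pmod n$ and $\gcd(n,n_1,\ldots,n_r)=1$. A {\em Kummer cover of type $\nn$} is the smooth projective model $C$ of
$$
y^n=\prod_{\alpha_j\neq\infty}(x-\alpha_j)^{n_j},
$$
where $\alpha_1,\ldots,\alpha_r\in\PP(k)$ are distinct. Write $\langle\cdot\rangle$ for the fractional part. The space $H^0(C,\Omega^1_C)$ is the direct sum of the eigenspaces $\cD_i$, $1\leq i\leq n-1$, where $\cD_i$ consists of the regular forms in $k(x)\,dx/y^i$ and has dimension
$$
d_i=\sum_{j=1}^r\langle in_j/n\rangle-1 .
$$
Define $\s(i)\in\{1,\ldots,n-1\}$ by $p\s(i)\equiv i\pmod n$. Then $\cC(\cD_i)\subset\cD_{\s(i)}$, so that
$$
g_C-a_C=\sum_{i=1}^{n-1}\rho_i,\qquad \rho_i:=\dim\cC(\cD_i).
$$
The main theorem of \cite{Elkin} is the sum over $i$ of the inequalities
\begin{equation}\label{eqn:elkin}
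\min\left(2\lfloor d_i/p\rfloor,\,d_{\s(i)}\right)\leq\rho_i\leq\min(d_i,d_{\s(i)}).
\end{equation}

The largest rank for a given type occurs for the general cover, which was studied by Bouw \cite{Bouw} and recently shown to be $\mu$-ordinary by Blache \cite{Blache}. Less is known about the smallest rank. Johnston \cite{Johnston} gave a related lower bound, Frei \cite{Frei} treated hyperelliptic curves of rank one, and Garton, Thunder and Weir \cite{GTW} treated hyperelliptic curves in characteristic $3$. The rank guaranteed by \eqref{eqn:elkin} is at most $2g_C/p$. We show that, for fixed $n$ and large genus, this is too small by a factor of order $p$.

For an integer $\nu$, put
$$
e_i(\nu):=p\langle\s(i)\nu/n\rangle-\langle i\nu/n\rangle=\lfloor p\langle\s(i)\nu/n\rangle\rfloor,
\qquad \e_i:=e_i(1).
$$
These integers lie between $0$ and $p-1$. Let $[b]\in\{0,\ldots,p-1\}$ denote the residue of an integer $b$ modulo $p$. For $0\leq m<p$ and $d\geq0$, let
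$$
\Phi_m(d):=m\lfloor d/p\rfloor+\min(m,[d]),
$$
which is the number of $j\in\{1,\ldots,d\}$ with $1\leq[j]\leq m$. Our first result holds for all $p$ and all types.

\begin{thm}\label{thm:main}
Let $C$ be a Kummer cover of type $(n;n_1,\ldots,n_r)$. For every $1\leq i\leq n-1$,
$$
\rho_i\ \geq\ \min_{1\leq\ell\leq p}\ \max\bigl(R_i(\ell),\,R'_i(\ell),\,R''_i(\ell)\bigr),
$$
where
\begin{gather*}
R_i(\ell):=\frac1p\Bigl(\ell(d_i+\ell-p)+\sum_{j=1}^r\max\bigl(0,\,e_i(n_j)+1-\ell\bigr)\Bigr),\\
R'_i(\ell):=d_i-\Phi_{p-\ell}(d_i),\qquad
R''_i(\ell):=d_{\s(i)}-\Phi_{\ell-1}(d_{n-i}).
\end{gather*}
\end{thm}

This contains the lower bound in \eqref{eqn:elkin}, because $R''_i(1)=d_{\s(i)}$ and $R'_i(\ell)\geq2\lfloor d_i/p\rfloor$ for $\ell\geq2$. To measure the gain, for $q>1$ prime to $p$ consider the Dedekind sum $\mathfrak s(p,q)=\sum_{t=1}^{q-1}(t/q-\frac12)(\langle pt/q\rangle-\frac12)$, and set
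$$
\gamma_p(q):=\frac12-\frac{2\,\mathfrak s(p,q)}{q-1}-\frac{q+1}{3pq}.
$$

\begin{cor}\label{cor:slope}
Let $q_j=n/\gcd(n,n_j)$ be the ramification index over $\alpha_j$. Then
\begin{equation}\label{eqn:local}
a_C\leq\frac n2\sum_{j=1}^r\Bigl(1-\frac1{q_j}\Bigr)\gamma_p(q_j)+\frac{(n-1)(p-1)^2}{4p}.
\end{equation}
Moreover, as $C$ ranges over all Kummer covers of degree $n$,
$$
\limsup_{g_C\to\infty}\frac{a_C}{g_C}=\max_{q\mid n,\ q>1}\gamma_p(q).
$$
\end{cor}

The Cauchy--Schwarz inequality gives $|\mathfrak s(p,q)|\leq(q-1)(q-2)/(12q)$, so $\gamma_p(q)<2/3$. For comparison, \eqref{eqn:elkin} cannot bound the upper limit by less than $1-2/p$.

For every $n$ and $p$, Theorem \ref{thm:main} is attained exactly for infinitely many types.

\begin{cor}\label{cor:sharp}
Let $N\geq2$ be congruent to $0$ or $1$ modulo $p$. The largest $a$-number of a curve $y^n=f(x)$, with $f$ separable of degree $N$, is
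$$
\sum_{i=1}^{n-1}\Phi_{p-1-\e_i}\bigl(\lceil iN/n\rceil-1\bigr).
$$
It is attained for $f=x^N-x$ and $f=x^N-1$ respectively, and for these curves Theorem \ref{thm:main} is an equality for every $i$.
\end{cor}

We also halve the bound in \cite{Elkin} for superspecial covers. The case $n=2$ is due to Ekedahl \cite{Ekedahl}.

\begin{cor}\label{cor:superspecial}
A superspecial Kummer cover of degree $n$ has genus at most $(p-1)(n-1)/2$. This bound is attained whenever $n$ divides $p+1$.
\end{cor}

It is natural to ask whether Theorem \ref{thm:main} gives the minimal rank for every type, at least up to an error depending only on $n$ and $p$. It does for $p=2$, where the rank depends only on the type \cite{Elkin}. It does so on each eigenspace for $p=3$ (Remark \ref{rmk:three}). In general it does not (Remark \ref{rmk:example}). Our second theorem gives the exact minimum for all types in which a sufficiently large majority of the $n_j$ equal $1$. Since a type may be multiplied by a unit modulo $n$, the value $1$ can be replaced by any unit.

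Let $p$ be odd. Call a finite sequence $(c_j)$ in $\{1,\ldots,p-1\}$ {\em admissible} if
\begin{enumerate}
\item[(A1)] $\sum_j(c_j-1)\equiv-2\pmod p$, and
\item[(A2)] whenever $c'_j\in\{c_j,p-c_j\}$ for all $j$ and $\sum_j(c'_j-1)$ is odd, this sum is at least $p-2$.
\end{enumerate}
Define
$$
\kappa(\nu,c):=\sum_{i=1}^{n-1}\sum_{t=0}^{\e_i}\bigl([e_i(\nu)+tc]-t\bigr),
\qquad
\kappa(\nn):=\min\sum_{j=1}^{r'}\kappa(n_j,c_j).
$$
The minimum is over all admissible sequences $(c_1,\ldots,c_{r'})$ with $r'\geq r$, and we put $n_j=0$ for $j>r$.

\begin{thm}\label{thm:exact}
Let $p$ be odd. Suppose that $N$ of the entries $n_j$ of the type $\nn$ equal $1$, that $s=r-N$ of them do not, and that
$$
N\geq np^2(n+p)(s+3).
$$
Then the minimum of $g_C-a_C$ over the Kummer covers of type $\nn$ is
$$
\frac1p\Bigl(\kappa(\nn)+\sum_{i=1}^{n-1}(\e_i+1)(d_i+\e_i+1-p)\Bigr).
$$
In addition,
\begin{equation}\label{eqn:kappa}
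0\leq\kappa(\nn)-\sum_{j=1}^r\ \min_{1\leq c<p}\kappa(n_j,c)\leq\tfrac34(n-1)p^2 .
\end{equation}
\end{thm}

Computing $\kappa(\nn)$ is a finite problem whose size does not grow with $N$. Taking $s\leq1$, we obtain the largest $a$-number of the superelliptic curves $y^n=f(x)$ for every degree $\deg f\geq4np^2(n+p)$. We do not determine the minimal rank for all types. That problem includes deciding in which genera superspecial hyperelliptic curves exist.

Section \ref{sec:regular} expresses $\rho_i$ through a vector bundle on $\PP$. Section \ref{sec:cartier} turns this into a formula for $\rho_i$ in terms of Wronskians. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:rank}, and Theorem \ref{thm:exact} in Section \ref{sec:minimal}.

%=========================================================================
\section{Regular differential forms}\label{sec:regular}
%=========================================================================
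Put
$$
\omega_i:=\prod_{\alpha_j\neq\infty}(x-\alpha_j)^{\lfloor in_j/n\rfloor}\,\frac{dx}{y^i},
\qquad
h_i:=\prod_{\alpha_j\neq\infty}(x-\alpha_j)^{e_i(n_j)} .
$$
By \cite[Section 2]{Elkin}, $\cD_i=\{u\,\omega_i\mid u\in k[x],\ \deg u<d_i\}$. Comparing exponents shows that $\omega_i=(\omega_{\s(i)}/dx)^p\,h_i\,dx$. Hence, as in \cite[Section 3]{Elkin},
\begin{equation}\label{eqn:cartier}
\cC(u\,\omega_i)=(\omega_{\s(i)}/dx)\,\cC(uh_i\,dx).
\end{equation}

Let $L=k(x)$ and $K=k(x^p)=L^p$, and let $F:\PP\to\PP$ be the $k$-morphism given by $K\subset L$. We identify $L$ with the space of rational sections of $\cO(\delta)=\cO(\delta\cdot\infty)$, so that $u\in L$ has order $\delta-\deg u$ at $\infty$. In particular, we regard $h_i$ as the section of $\cO(\delta_i)$ with divisor $\sum_j e_i(n_j)\alpha_j$, where
\begin{equation}\label{eqn:delta}
\delta_i:=\sum_{j=1}^re_i(n_j)=p(d_{\s(i)}+1)-(d_i+1).
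\end{equation}

The $K$-basis $1,x,\ldots,x^{p-1}$ of $L$ gives a splitting
\begin{equation}\label{eqn:split}
F_*\cO(\delta)=\bigoplus_{t=0}^{p-1}\cO\bigl(\lfloor(\delta-t)/p\rfloor\bigr)\,x^t .
\end{equation}
Let $\tau:L\to K$ take an element to its coefficient of $x^{p-1}$. Then $\cC(u\,dx)=\tau(u)^{1/p}dx$, and $u\,dx$ is exact if and only if $\tau(u)=0$. By \eqref{eqn:split}, the form $(u,v)\mapsto\tau(uv)$ defines a perfect pairing
\begin{equation}\label{eqn:pairing}
F_*\cO(\delta)\times F_*\cO(-2-\delta)\to\cO(-2).
\end{equation}

Define a vector bundle $\cB_i$ of rank $p-1$ by the sequence
\begin{equation}\label{eqn:sequence}
0\to\cB_i\to F_*\cO(d_i-1)\xrightarrow{\ u\mapsto\tau(uh_i)\ }\cO(d_{\s(i)}-1)\to0 .
\end{equation}
The map on the right is multiplication by $h_i$ followed by a twist of the Cartier operator $F_*\Omega^1\to\Omega^1$ of $\PP$. So $\cB_i$ does not depend on the coordinate $x$. The map is surjective because every zero of $h_i$ has order less than $p$. Taking cohomology and using \eqref{eqn:cartier}, we find
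\begin{equation}\label{eqn:cohomology}
h^0(\cB_i)=d_i-\rho_i,\qquad h^1(\cB_i)=d_{\s(i)}-\rho_i .
\end{equation}

The next lemma is the eigenspace form of Raynaud's self-duality of the sheaf of locally exact differentials \cite{Raynaud}.

\begin{lemma}\label{lem:dual}
We have $\cB_{n-i}\cong\cB_i^\vee(-2)$. In particular, $h^0(\cB_{n-i})=d_{\s(i)}-\rho_i$.
\end{lemma}
\begin{proof}
We may assume that $\infty$ is not a branch point. Let $G$ be the product of the $x-\alpha_j$ with $n\nmid in_j$. The definitions give $h_ih_{n-i}=G^{p-1}$ and
$$
\deg G-2=d_i+d_{n-i}=d_{\s(i)}+d_{\s(n-i)} .
$$
By \eqref{eqn:pairing} and \eqref{eqn:sequence}, $\cB_i^\vee(-2)$ is the quotient of $F_*\cO(-1-d_i)$ by the line subbundle with generic fibre $Kh_i$.

Consider the $K$-linear map $v\mapsto(vGh_{n-i})'/h_{n-i}$. Its kernel is $Kh_i$, since $Gh_{n-i}=G^p/h_i$. Its image lies in the generic fibre of $\cB_{n-i}$, and it preserves regularity at finite points. If $\deg v\leq-1-d_i$, then $vGh_{n-i}$ has degree at most $d_{n-i}+1+\delta_{n-i}$. This number is a multiple of $p$ by \eqref{eqn:delta}, so the derivative has degree at most $d_{n-i}-1+\delta_{n-i}$. We therefore obtain an injection $\cB_i^\vee(-2)\to\cB_{n-i}$. Both bundles have rank $p-1$ and Euler characteristic $d_{\s(i)}-d_i=d_{n-i}-d_{\s(n-i)}$, so it is an isomorphism. The last claim follows from Serre duality and \eqref{eqn:cohomology}.
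\end{proof}

%=========================================================================
\section{Cartier operator and Wronskians}\label{sec:cartier}
%=========================================================================
Let $V\subset L$ be a $K$-subspace of dimension $m$, viewed as a space of rational sections of $\cO(\delta)$. Let $\cV\subset F_*\cO(\delta)$ be the subbundle with generic fibre $V$. For $P\in\PP(k)$ define the set of {\em orders} and the {\em weight}
$$
O_P(V):=\{[\ord_Pv]\mid0\neq v\in V\},\qquad
w_P(V):=\sum_{o\in O_P(V)}o-\binom m2 ,
$$
and put $w(V):=\sum_Pw_P(V)$. These depend only on $V$ and on $\delta$ modulo $p$.

Part (2) below is the analogue, for the field of constants $K$, of the Pl\"ucker formula for a linear series (compare \cite{SV}). Subbundles of Frobenius direct images are studied in a similar way in the theory of dormant opers \cite{JP}. Heights over function fields, which are closely related to these degrees, were applied to $a$-numbers in \cite{GTW}.

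\begin{lemma}\label{lem:weights}
With this notation, the following hold.
\begin{enumerate}
\item $O_P(V)$ has $m$ elements. Hence $0\leq w_P(V)\leq m(p-m)\leq p^2/4$, and $w_P(V)\geq e+1-m$ for every $e\in O_P(V)$.
\item $p\,\chi(\cV)=m(\delta+1+p-m)-w(V)$.
\item Let $V^\perp=\{u\in L\mid\tau(uV)=0\}$, viewed in $\cO(\delta')$ with $\delta+\delta'\equiv-2\pmod p$. Then $w_P(V^\perp)=w_P(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ be a local parameter at $P$. The fibre of $\cV$ at $F(P)$ is an $m$-dimensional subspace of $k[z]/(z^p)$. So $\cV$ has a local basis $v_1,\ldots,v_m$ with orders $0\leq o_1<\cdots<o_m<p$ at $P$. Elements of $K^*$ have order divisible by $p$, so $O_P(V)=\{o_1,\ldots,o_m\}$. This proves (1).

The Wronskian of $v_1,\ldots,v_m$ with respect to $d/dz$ has order exactly $w_P(V)$, because the Vandermonde determinant of $o_1,\ldots,o_m$ is nonzero in $k$. The Wronskian is $K$-multilinear and alternating. By its usual transformation rules, it defines a map of line bundles
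$$
F^*\det\cV\to\cO(m\delta)\otimes(\Omega^1)^{\otimes\binom m2}.
$$
Counting the zeros of this map gives $w(V)=m\delta-m(m-1)-p\deg\cV$, which is (2).

If $u\in V^\perp$ and $v\in V$ are nonzero, then $uv\,dx$ is exact, so its order at $P$ is not $-1$ modulo $p$. That order is congruent to $\ord_Pu+\ord_Pv$, also at $\infty$. As $\dim V^\perp=p-m$, the set $O_P(V^\perp)$ is the complement of $\{p-1-o_1,\ldots,p-1-o_m\}$ in $\{0,\ldots,p-1\}$. Summing its elements gives (3).
\end{proof}

From now on, subspaces containing $h_i$ are viewed in $\cO(\delta_i)$. Split $\cB_i$ into line bundles, and let $\cB_i^+$ be the sum of the summands of nonnegative degree.

\begin{thm}\label{thm:formula}
We have
$$
p\rho_i=\min_T\bigl(\ell(d_i+\ell-p)+w(T)\bigr),\qquad\ell=\dim_KT,
$$
where $T$ runs over the $K$-subspaces of $L$ containing $h_i$. The minimum is attained when $T^\perp$ is the generic fibre of $\cB_i^+$.
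\end{thm}
\begin{proof}
The assignment $T\mapsto V=T^\perp$ is a bijection from these subspaces to the generic fibres of the subbundles $\cV\subset\cB_i$. By \eqref{eqn:delta} and Lemma \ref{lem:weights},
$$
p\bigl(d_i-\chi(\cV)\bigr)=pd_i-(p-\ell)(d_i+\ell)+w(T)=\ell(d_i+\ell-p)+w(T).
$$
Finally, $\chi(\cV)\leq h^0(\cV)\leq h^0(\cB_i)=d_i-\rho_i$, with equality for $\cV=\cB_i^+$.
\end{proof}

We shall produce covers of small rank from the following subspaces. For $\phi\in L\setminus K$, a nonzero rational section $h$ of $\cO(\delta)$, and $0\leq e<p$, put
$$
T(h,\phi,e):=Kh+Kh\phi+\cdots+Kh\phi^e,\qquad c_P(\phi):=[1+\ord_Pd\phi].
$$
Both are unchanged when $\phi$ is replaced by $A\phi+B$ with $A\in K^*$ and $B\in K$. By Lemma \ref{lem:weights}(1), applied to $K+K\phi$, such a replacement makes $\ord_P\phi$ prime to $p$. Then $[\ord_P\phi]=c_P(\phi)$. It follows that $1\leq c_P(\phi)\leq p-1$, that $T(h,\phi,e)$ has dimension $e+1$, and that
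\begin{equation}\label{eqn:progression}
O_P\bigl(T(h,\phi,e)\bigr)=\{[\ord_Ph+t\,c_P(\phi)]\mid0\leq t\leq e\}.
\end{equation}

For example, let $N\equiv1\pmod p$ and $\phi_N:=1/(x^N-1)$. Then $d\phi_N=-x^{N-1}dx/(x^N-1)^2$. So $c_P(\phi_N)=p-1$ at the $N$th roots of unity, and $c_P(\phi_N)=1$ at all other points.

%=========================================================================
\section{Rank of the Cartier operator}\label{sec:rank}
%=========================================================================
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m_i$ be the rank of $\cB_i^+$. We show that all three bounds hold for $\ell=p-m_i$.

The minimum in Theorem \ref{thm:formula} is attained by a space $T$ of dimension $\ell$. Since $h_i\in T$, we have $e_i(n_j)\in O_{\alpha_j}(T)$ for each $j$. Lemma \ref{lem:weights}(1) now gives $\rho_i\geq R_i(\ell)$.

The line bundle $\det\cB_i^+$ injects into $\bigwedge^{m_i}F_*\cO(d_i-1)$. So its degree is at most the sum of the $m_i$ largest degrees in \eqref{eqn:split}, and
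\begin{equation}\label{eqn:phi}
h^0(\cB_i)=\chi(\cB_i^+)\leq\sum_{t=0}^{m_i-1}\bigl(\lfloor(d_i-1-t)/p\rfloor+1\bigr)=\Phi_{m_i}(d_i).
\end{equation}
This says that $\rho_i\geq R'_i(\ell)$.

By Lemma \ref{lem:dual}, the summands of $\cB_{n-i}^+$ correspond to the summands of $\cB_i$ of degree at most $-2$. Thus $m_{n-i}\leq p-1-m_i=\ell-1$. Applying \eqref{eqn:phi} to $n-i$ gives $d_{\s(i)}-\rho_i\leq\Phi_{\ell-1}(d_{n-i})$, that is, $\rho_i\geq R''_i(\ell)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slope}]
Put $\theta_{ij}=\langle in_j/n\rangle$. These numbers lie between $0$ and $1$, and $\sum_j\theta_{ij}=d_i+1$. So for every $\ell$,
\begin{align*}
pR_i(\ell)&\geq\ell\sum_j\theta_{ij}-\ell(p+1-\ell)+\sum_j\theta_{ij}\bigl(e_i(n_j)+1-\ell\bigr)\\
&\geq\sum_j\theta_{ij}\bigl(e_i(n_j)+1\bigr)-\frac{(p+1)^2}4 .
\end{align*}
Theorem \ref{thm:main} therefore gives
$$
d_i-\rho_i\leq\frac1p\sum_j\theta_{ij}\bigl(p-1-e_i(n_j)\bigr)+\frac{(p-1)^2}{4p}.
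$$
Let $\nu$ have order $q>1$ in $\mathbb Z/n\mathbb Z$. As $i$ varies, the pair $(\langle\s(i)\nu/n\rangle,\langle i\nu/n\rangle)$ takes each value $(t/q,\langle pt/q\rangle)$ with $0<t<q$ exactly $n/q$ times, and is $(0,0)$ otherwise. Hence
\begin{equation}\label{eqn:dedekind}
\begin{split}
&\frac1p\sum_{i=1}^{n-1}\langle i\nu/n\rangle\bigl(p-1-e_i(\nu)\bigr)\\
&\qquad=\frac nq\Bigl(\frac{(p-1)(q-1)}{2p}-\mathfrak s(p,q)-\frac{q-1}4+\frac{(q-1)(2q-1)}{6pq}\Bigr)\\
&\qquad=\frac n2\Bigl(1-\frac1q\Bigr)\gamma_p(q).
\end{split}
\end{equation}
Summing over $i$ thus yields \eqref{eqn:local}. By the Riemann--Hurwitz formula, $\frac n2\sum_j(1-1/q_j)=g_C+n-1$. So the upper limit is at most $\max_q\gamma_p(q)$.

Conversely, fix a divisor $q>1$ of $n$. For $N\equiv1\pmod p$, let $C$ be the cover $y^n=x(x^N-1)^{n/q}$, and put $e=e_i(n/q)$. By \eqref{eqn:progression}, the space $T(h_i,\phi_N,e)$ has weight zero outside $\{0,\infty\}$. Theorem \ref{thm:formula} gives
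$$
p(d_i-\rho_i)\geq(p-1-e)(d_i+e+1)-p^2/2 .
$$
As $N\to\infty$, we have $d_i=N\langle i/q\rangle+O(1)$ and $g_C=\frac n2(1-1/q)N+O(1)$. By \eqref{eqn:dedekind}, $a_C\geq\gamma_p(q)g_C-O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
All the curves in question have the same type, with $d_i=\lceil iN/n\rceil-1\leq N-1$. Take $f=x^N-x$ if $N\equiv0$, and $f=x^N-1$ if $N\equiv1\pmod p$. Then $h_i=f^{\e_i}$.

No two of the polynomials $x^{j-1}h_i$, $1\leq j\leq d_i$, have a monomial in common. The exponents occurring in $x^{j-1}h_i$ are, modulo $p$, exactly $j-1,j,\ldots,j-1+\e_i$. So the kernel of $\cC$ on $\cD_i$ is spanned by the forms $x^{j-1}\omega_i$ with $1\leq[j]\leq p-1-\e_i$, and it has dimension $\Phi_{p-1-\e_i}(d_i)$.

Thus $\rho_i=R'_i(\e_i+1)$. Since $\e_{n-i}=p-1-\e_i$, Lemma \ref{lem:dual} also gives $\rho_i=R''_i(\e_i+1)$. The function $R'_i$ is nondecreasing and $R''_i$ is nonincreasing, so $\max(R'_i(\ell),R''_i(\ell))\geq\rho_i$ for every $\ell$. Hence this curve attains the bound of Theorem \ref{thm:main} for every $i$. That bound depends only on the type, so the curve has the largest possible $a$-number.
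\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:superspecial}]
If $\cC=0$, then for each $i$ there is an $\ell$ with $R'_i(\ell)\leq0$ and $R''_i(\ell)\leq0$. The first inequality forces $d_i\leq p-\ell$. In particular all the $d_i$ are less than $p$, so the second gives $d_{\s(i)}\leq\ell-1$. Summing $d_i+d_{\s(i)}\leq p-1$ over $i$ proves the bound.

If $n\mid p+1$, then $\s(i)=n-i$ and $p-1-\e_i=\lceil ip/n\rceil-1$. By Corollary \ref{cor:sharp} with $N=p$, the curve $y^n=x^p-x$ is superspecial. Its genus is $(p-1)(n-1)/2$.
\end{proof}

\begin{rmk}\label{rmk:three}
Let $p=3$, and fix any type and any $i$. Let $r_e$ be the number of $j$ with $e_i(n_j)=e$. Using $R''_i(1)$, $R_i(2)$ and $R'_i(3)$, Theorem \ref{thm:main} gives
$$
\rho_i\geq\min\bigl(d_{\s(i)},\ \lfloor(2d_i+r_2)/3\rfloor,\ d_i\bigr).
$$
This is always attained. Choose $N\equiv1\pmod3$ with $r_1\leq N\leq r_1+2$. Place the $r_1$ branch points with $e_i(n_j)=1$ at $N$th roots of unity, and the remaining ones away from the $N$th roots of unity. Then $T(h_i,\phi_N,1)$ has total weight $r_2+N-r_1$, and Theorem \ref{thm:formula} gives $3\rho_i\leq2d_i+r_2$.
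\end{rmk}

%=========================================================================
\section{Covers of minimal rank}\label{sec:minimal}
%=========================================================================
In this section $p$ is odd. We first show that a space of small weight must have the form $T(h,\phi,e)$. We then determine which sequences of numbers $c_P(\phi)$ occur.

\begin{lemma}\label{lem:rigid}
Let $Z$ and $\Sigma$ be disjoint finite subsets of $\PP(k)$ with $|Z|\geq p|\Sigma|$. Call $\phi\in L\setminus K$ {\em adapted} if $c_P(\phi)=p-1$ on $Z$ and $c_P(\phi)=1$ outside $Z\cup\Sigma$.
\begin{enumerate}
\item If $\phi_1$ and $\phi_2$ are adapted, then $\phi_1\in K^*\phi_2+K$.
\item Let $1\leq e\leq p-2$, and let $T$ be a $K$-space of rational sections of $\cO(\delta)$, of dimension $e+1$, with $w_P(T)=0$ outside $\Sigma$. Suppose that $0\neq h\in T$ has $[\ord_Ph]=e$ on $Z$ and $[\ord_Ph]=0$ outside $Z\cup\Sigma$. Then $T=T(h,\phi,e)$ for an adapted $\phi$.
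\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $v=d\phi_1/d\phi_2$. The form $dv/v$ has at most simple poles, all in $\Sigma$. Let $z$ be a local parameter at $P\in Z$. An exact form has no residue, so after multiplication by an element of $K^*$ each of $d\phi_1$ and $d\phi_2$ has the shape $(1+O(z^2))\,dz/z^2$. Hence $dv/v$ vanishes at $P$. A nonzero differential on $\PP$ has more poles than zeros, so $dv=0$. Thus $v\in K^*$ and $\phi_1-v\phi_2\in K$.

(2) Put $U=h^{-1}T$, a space of functions containing $1$. For a nonzero differential $\eta$, let $\partial$ be the derivation $u\mapsto du/\eta$. Multiplying $\eta$ by $v\in L^*$ divides the $\partial$-Wronskian of a basis of $U$ by $v^{e(e+1)/2}$. This exponent is prime to $p$, and $L^*/K^*$ is killed by $p$. So we can choose $\eta$ such that this Wronskian lies in $K^*$. The monic operator of order $e+1$ with kernel $U$ then has no term in $\partial^e$:
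$$
\cL=\partial^{e+1}+b_2\partial^{e-1}+\cdots+b_{e+1}.
$$
We claim that $\cL=\partial^{e+1}$. Suppose not, let $b_t$ be the first nonzero coefficient, and put $\beta=b_t\eta^t$. This $t$-fold differential is unchanged when $\eta$ is multiplied by an element of $K^*$. We estimate its order at each point $P$.

Let $z\in L$ be a local parameter at $P$, and write $D=d/dz$ and $\eta=\psi\,dz$. The operators
$$
\cL_1=\psi^{e+1}\cL,\qquad
\cL_2=\psi^{e+1}\partial^{e+1}=\Bigl(D-e\frac{D\psi}\psi\Bigr)\cdots\Bigl(D-\frac{D\psi}\psi\Bigr)D
$$
are monic in $D$. Their difference has order $e+1-t$ and leading coefficient $\beta/dz^t$.

{\em Arbitrary $P$.} Since $\cL_1$ has a full space of solutions in $L$, it is a product of operators $D-Du/u$ with $u\in L^*$. The same is true of $\cL_2$. Each $Du/u$ has at most a simple pole, so in such a product the coefficient of $D^{e+1-t}$ has a pole of order at most $t$. Hence $\ord_P\beta\geq-t$.

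{\em The case $P\notin Z\cup\Sigma$.} Here $U$ has a basis with orders $0,\ldots,e$, whose $D$-Wronskian is a unit. So $\cL_1$ has regular coefficients, and $p$ divides $\ord_P\psi$. Then $\cL_2$ has regular coefficients too, and $\ord_P\beta\geq0$.

{\em The case $P\in Z$.} Here $U$ has a basis with orders $-e,\ldots,0$, whose $D$-Wronskian has order $-e(e+1)$. So $\ord_P\psi\equiv-2\pmod p$. Every element of $L^*/K^*$ is a square. After multiplying $\eta$ by an element of $K^*$, we may therefore assume that $\psi=f^{-2}$, where $f=f_1z+f_2z^2+\cdots\in L$ and $f_1\neq0$. Put $M_j=f^e\circ\cL_j\circ f^{-e}$ for $j=1,2$. Both operators annihilate $f^e$.

The kernel $f^eU$ of $M_1$ has orders $0,\ldots,e$ at $P$, and its $D$-Wronskian lies in $K^*$. So $M_1$ has regular coefficients and no term in $D^e$. Evaluating $M_1(f^e)=0$ at $P$ gives $(e+1)!\,ef_1^{e-1}f_2=0$. Hence $f_2=0$, and $Q:=D^2f/f$ is regular at $P$.

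With $\lambda=Df/f$, we have $Q=D\lambda+\lambda^2$ and
$$
M_2=(D+e\lambda)\bigl(D+(e-2)\lambda\bigr)\cdots(D-e\lambda).
$$
This is the $e$th symmetric power of $D^2-Q$. Explicitly, $M_2=S_{e+1}$, where, as in \cite{BMW},
$$
S_0=1,\qquad S_1=D,\qquad S_{j+1}=D\circ S_j-j(e-j+1)\,Q\,S_{j-1}.
$$
Indeed, $M_2=S_{e+1}$ is an identity with integer coefficients in $\lambda$ and its derivatives, so it suffices to check it for complex analytic $f$. If $D^2y=Qy$, then $f^2D(y/f)$ is constant, so $M_2(y^e)=0$. By induction, $S_j(y^e)=e(e-1)\cdots(e-j+1)\,y^{e-j}(Dy)^j$, so $S_{e+1}(y^e)=0$ as well. The functions $y^e$ span a space of dimension $e+1$, and the two monic operators therefore coincide.

It follows that $M_2$ has regular coefficients at $P$. So $M_1-M_2$ has regular coefficients, has order $e+1-t$, and annihilates $f^e$. For $j\leq e$, the function $D^j(f^e)$ has order exactly $e-j$ at $P$. Hence the leading coefficient $\beta/dz^t$ of $M_1-M_2$ vanishes at $P$.

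The three estimates give $-2t=\deg\beta\geq|Z|-t|\Sigma|\geq0$. This contradiction proves the claim. Now $\partial$ is a nilpotent endomorphism of $U=\ker\partial^{e+1}$, its kernel is $K$, and $\dim U\geq2$. So there is a $\phi\in U$ with $\partial\phi=1$. Then $1,\phi,\ldots,\phi^e$ is a basis of $U$. Finally $d\phi=\eta$, and the orders of $\psi$ found above show that $\phi$ is adapted.
\end{proof}

\begin{lemma}\label{lem:necessary}
Let $\phi\in L\setminus K$, and let $P_1,\ldots,P_{r'}$ be distinct points that include all $P$ with $c_P(\phi)\neq1$. Then the sequence $c_j=c_{P_j}(\phi)$ is admissible.
\end{lemma}
\begin{proof}
Condition (A1) holds because $\deg d\phi=-2$. Given $c'_j\in\{c_j,p-c_j\}$, let $h$ be a section of some $\cO(\delta)$ whose divisor is the sum of the $c'_jP_j$ with $c'_j\neq c_j$. By \eqref{eqn:progression}, the space $V=T(h,\phi,1)$ has orders $\{0,c'_j\}$ at $P_j$ and $\{0,1\}$ elsewhere. So $w(V)=\sum_j(c'_j-1)$.

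Write $\cV\cong\cO(t_1)\oplus\cO(t_2)$. By \eqref{eqn:split}, the integers $u_1=\delta-pt_1$ and $u_2=\delta-pt_2$ are nonnegative. By Lemma \ref{lem:weights}(2), $w(V)=u_1+u_2-2$. If this is odd, then $u_1\neq u_2$. Since $u_1\equiv u_2\pmod p$, we conclude that $w(V)\geq p-2$.
\end{proof}

For the converse we use the following theorem of Osserman. Inequalities of the form (A2) appear in his criterion for three ramification points \cite[Section 2]{Osserman}.

\begin{thm}[{\cite[Definition 4.1 and Theorem 4.2]{Osserman}}]\label{thm:osserman}
Let $b\geq3$, and let $c'_1,\ldots,c'_b$ be positive integers less than $p$ with $\sum_j(c'_j-1)=2\delta-2$. Suppose that there are positive integers $c''_1,\ldots,c''_{b-1}$ prime to $p$, with $c''_1=c'_1$ and $c''_{b-1}=c'_b$, such that each triple $(c''_j,c'_{j+1},c''_{j+1})$ satisfies the triangle inequalities and has odd sum less than $2p$. Then some separable map $\PP\to\PP$ of degree $\delta$ has ramification indices $c'_1,\ldots,c'_b$ at $b$ distinct points.
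\end{thm}

By the Riemann--Hurwitz formula, such a map is unramified at all other points.

\begin{lemma}\label{lem:sufficient}
Let $(c_j)$ be an admissible sequence with $b$ entries outside $\{1,p-1\}$ and $M\geq2p(b+1)$ entries equal to $p-1$. Then there are $\phi\in L\setminus K$ and distinct points $P_j$ such that $c_{P_j}(\phi)=c_j$, and $c_P(\phi)=1$ at all other points.
\end{lemma}
\begin{proof}
Let $c_1,\ldots,c_b$ be the entries outside $\{1,p-1\}$, and let $c'_j$ be the odd element of $\{c_j,p-c_j\}$. We first find a separable rational function $\phi_0$ with ramification indices $c'_1,\ldots,c'_b$ and no other ramification.

For a sequence of even integers $0\leq\mu_j\leq p-3$ and a set $I$ of indices, put
$$
\mu(I)=\sum_{j\in I}(p-2-\mu_j)+\sum_{j\notin I}\mu_j .
$$
This has the parity of $|I|$. Call the sequence {\em good} if $\mu(I)\geq p-2$ whenever $|I|$ is odd. By (A2), the sequence $\mu_j=c'_j-1$, $1\leq j\leq b$, is good. Its entries are positive. So if $b\leq2$, then either $b=0$, or $b=2$ and $c'_1=c'_2$. In these cases we take $\phi_0=x$ and $\phi_0=x^{c'_1}$ respectively.

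A good triple satisfies the triangle inequalities and has sum at most $2p-4$. Adding $1$ to its entries gives a triple of the kind required in Theorem \ref{thm:osserman}. Now let $b\geq4$. Let $E_1$ and $E'_1$ be the least even and the least odd value of $\mu(I)$ for the sequence $(\mu_1,\mu_2)$. Define $E_2$ and $E'_2$ in the same way for $(\mu_3,\ldots,\mu_b)$. Then $E_u+E'_v\geq p-2$ for all $u,v\in\{1,2\}$. For $u\neq v$ this is goodness. For $u=v$ it holds because the two index sets differ at some $j$, which contributes $p-2$ to the sum. Consequently
$$
\mu_0:=\max(0,\ p-2-E'_1,\ p-2-E'_2)
$$
is even and at most $\min(p-3,E_1,E_2)$. Both $(\mu_1,\mu_2,\mu_0)$ and $(\mu_0,\mu_3,\ldots,\mu_b)$ are therefore good. By induction the hypothesis of Theorem \ref{thm:osserman} holds, and $\phi_0$ exists.

Let $P_1,\ldots,P_b$ be the ramification points of $\phi_0$, and let $\delta\leq1+pb/2$ be its degree. Choose coordinates so that all $P_j$, all $\phi_0(P_j)$, and $\phi_0(\infty)$ are finite. Let $I=\{j\leq b\mid c'_j\neq c_j\}$. Condition (A1) reads
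$$
2\delta-2-2\sum_{j\in I}c'_j-2M\equiv-2\pmod p.
$$
So $M+\sum_{j\in I}c'_j=\delta+pt$ for an integer $t$, and $t>b$ by the assumption on $M$. By interpolation, there is a polynomial $A\in k[x^p]$ of degree $pt$ such that $A(P_j)=\phi_0(P_j)$ exactly when $j\in I$.

The function $\phi_0-A$ has $\delta$ simple poles, a pole of order $pt$ at $\infty$, and differential $d\phi_0$. It vanishes to order $c'_j$ at $P_j$ for $j\in I$. Its other zeros are simple, so there are $M$ of them. Put $\phi=1/(\phi_0-A)$, so that $d\phi=-d\phi_0/(\phi_0-A)^2$. Then $c_{P_j}(\phi)=c_j$ for $j\leq b$, while $c_P(\phi)=p-1$ at the $M$ simple zeros, and $c_P(\phi)=1$ elsewhere. For the entries equal to $1$ we choose any further points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For a cover of type $\nn$, put $n_P=n_j$ if $P=\alpha_j$, and $n_P=0$ if $P$ is not a branch point. By \eqref{eqn:progression}, every $\phi\in L\setminus K$ satisfies
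\begin{equation}\label{eqn:cost}
\sum_{i=1}^{n-1}w\bigl(T(h_i,\phi,\e_i)\bigr)=\sum_P\kappa\bigl(n_P,c_P(\phi)\bigr).
\end{equation}

{\em Step 1: estimates for $\kappa$.} For each $i$, the residues $[e_i(\nu)+tc]$ with $0\leq t\leq\e_i$ are distinct. So $0\leq\kappa(\nu,c)\leq(n-1)p^2/4$. Also $\kappa(0,1)=\kappa(1,p-1)=0$.

The index $i$ with $\s(i)=\lfloor n/2\rfloor$ has $1\leq\e_i\leq p-2$. Modulo $p$, it contributes $(c-1)\e_i(\e_i+1)/2$ to $\kappa(0,c)$ and $(c+1)\e_i(\e_i+1)/2$ to $\kappa(1,c)$. Hence
\begin{equation}\label{eqn:positive}
\kappa(0,c)\geq1\ \text{ for }c\neq1,\qquad\kappa(1,c)\geq1\ \text{ for }c\neq p-1 .
\end{equation}

Any sequence $c_1,\ldots,c_r$ becomes admissible after three suitable entries are appended. Take $c_{r+1}=(p-1)/2$, and choose $c_{r+2}\in\{(p-1)/2,(p+1)/2\}$ and $c_{r+3}$ so that (A1) holds. Every sum in (A2) is then at least the even number $p-3$, so (A2) holds. This proves \eqref{eqn:kappa}, and it shows that $\kappa(\nn)\leq(s+3)(n-1)p^2/4$. With $H=(s+3)np^2/4$ we therefore have
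\begin{equation}\label{eqn:H}
\kappa(\nn)+s+p<H,\qquad N\geq4(n+p)H .
\end{equation}

{\em Step 2: construction of a cover.} Put $\ell_i=\e_i+1$, and for a cover of type $\nn$ put
$$
\Delta_i:=p\rho_i-\ell_i(d_i+\ell_i-p).
$$
We must show that the least value of $\sum_i\Delta_i$ is $\kappa(\nn)$.

Take an admissible sequence that attains $\kappa(\nn)$. By \eqref{eqn:positive}, at most $s+\kappa(\nn)$ of its entries lie outside $\{1,p-1\}$, and at least $N-\kappa(\nn)$ of them equal $p-1$. By \eqref{eqn:H}, Lemma \ref{lem:sufficient} applies and yields $\phi$ and points $P_j$. For the cover with $\alpha_j=P_j$, $1\leq j\leq r$, Theorem \ref{thm:formula} and \eqref{eqn:cost} give $\sum_i\Delta_i\leq\kappa(\nn)$.

{\em Step 3: the lower bound.} Let $C$ be any cover of type $\nn$ with $\sum_i\Delta_i\leq\kappa(\nn)$. Let $T_i$ attain the minimum in Theorem \ref{thm:formula}, and let $\ell$ be its dimension. Then
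$$
\Delta_i=(\ell-\ell_i)(d_i+\ell+\ell_i-p)+w(T_i).
$$
The formula for $d_i$ gives $d_i\geq N/n-1$ and $N-d_i\geq N/n-s$. If $\ell>\ell_i$, then $\Delta_i\geq N/n-p$. If $\ell<\ell_i$, then $w(T_i)\geq N(\ell_i-\ell)$ by Lemma \ref{lem:weights}(1), and so
$$
\Delta_i\geq(\ell_i-\ell)(N-d_i-\ell-\ell_i+p)\geq N/n-s-p .
$$
In both cases $\Delta_i>\kappa(\nn)$, by \eqref{eqn:H}. If $\ell=\ell_i$, then $\Delta_i=w(T_i)\geq0$. It follows that $\dim T_i=\ell_i$ for all $i$, and that $\sum_iw(T_i)=\sum_i\Delta_i\leq\kappa(\nn)$.

Let $\Sigma$ consist of the branch points with $n_j\neq1$ and the points where some $T_i$ has positive weight. Let $Z$ consist of the branch points outside $\Sigma$. Then $|\Sigma|<H$ and $|Z|\geq N-H\geq p|\Sigma|$. By Lemma \ref{lem:rigid}, there is a single function $\phi$ such that $T_i=T(h_i,\phi,\e_i)$ for all $i$ with $1\leq\e_i\leq p-2$; we saw in Step 1 that such indices exist. The same equality holds if $\e_i=0$, when both sides are $Kh_i$, and if $\e_i=p-1$, when both sides are $L$. By \eqref{eqn:cost} and Lemma \ref{lem:necessary},
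$$
\sum_i\Delta_i=\sum_P\kappa\bigl(n_P,c_P(\phi)\bigr)\geq\kappa(\nn).
$$
Together with Step 2, this proves the theorem.
\end{proof}

\begin{rmk}\label{rmk:example}
Let $n=3$ and $p=7$, and let the type have $N$ entries equal to $1$ and $s$ entries equal to $2$. Then
$$
d_1=\frac{N+2s}3-1,\qquad d_2=\frac{2N+s}3-1,
$$
while $(\e_1,\e_2)=(2,4)$ and $(e_1(2),e_2(2))=(4,2)$. For $c=1,\ldots,6$, the values of $\kappa(2,c)$ are $22,14,6,12,4,10$. In the range of Theorem \ref{thm:exact}, the minimal rank is therefore $(3d_1+5d_2+4s)/7+O(1)$, and the largest $a$-number is
$$
\frac{8N-2s}{21}+O(1),
$$
with absolute implied constants. On the other hand, taking $\ell=\e_i+1$ shows that the bounds of Theorem \ref{thm:main} add up to at most $(3d_1+5d_2+2s)/7+O(1)$. For these types the true minimum thus exceeds the bound of Theorem \ref{thm:main} by an amount that grows linearly with $s$.
\end{rmk}

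\end{document}
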